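\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Lt}{\operatorname{Lt}}

\begin{document}

\title{Canonical Hilbert-Burch matrices, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca and Valla parametrized the lexicographic Gr\"obner cells of $k[x,y]$, and three subvarieties of each cell, by canonical Hilbert-Burch matrices. We give a short proof of their theorem by induction on the number of columns. The only tools are division by a monic polynomial and the Laplace expansion.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x,y]$, where $k$ is any field, and order the monomials of $R$ lexicographically with $x>y$. We write $\Lt(f)$ for the leading term of a non-zero polynomial $f$, coefficient included, and $\Lt(I)$ for the leading term ideal of an ideal $I$. The Gr\"obner cell of a monomial ideal $E$ of finite colength is the set $V_0(E)$ of all ideals $I$ with $\Lt(I)=E$. It contains the set $V_1(E)$ of the ideals supported on the line $y=0$, the set $V_2(E)$ of those supported at the origin, and the set $V_3(E)$ of the homogeneous ones.

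These sets occur in the work of Ellingsrud and Str\o mme, G\"ottsche and Iarrobino on Hilbert schemes of points, see \cite{ES1,ES2,Go,I}. Conca and Valla \cite[Theorem 3.3]{CV} showed that every ideal in $V_0(E)$ is generated by the maximal minors of exactly one matrix of a prescribed shape, and that each of the three subsets is cut out by the vanishing of certain coefficients of that matrix. Applications can be found in \cite{Ch,KR,SS}, and versions for other term orders in \cite{Co,HW}. Oszer \cite{O} extends the construction to other Bia\l ynicki-Birula cells by means of the geometry of the Hilbert scheme.

The proof in \cite{CV} applies Buchberger's criterion to the minors. It then normalizes a system of generators of the ideal and proves that the normal form is unique. Schreyer's theorem and the Hilbert-Burch theorem lead back from the generators to the minors, and $V_2(E)$ requires the evaluation of a block determinant.

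The purpose of this note is to prove the whole theorem, see \ref{cv}, without any of these ingredients. Deleting the first row and the first column of the matrix leaves a matrix of the same kind, and the two ideals of minors $I$ and $J$ are related by
$$I=(f)+hJ,\qquad h\in k[y],\quad f\in J \mbox{ monic in } x.$$
Every ideal of finite colength has such an expression. Once the degree of $f$ in $x$ is fixed, $I$ determines $h$, $J$ and the class of $f$ modulo $hJ$, and the first column of the matrix just records $h$ and that class. The theorem follows by induction.

The expression $I=(f)+hJ$ is not new. It is one step of Lazard's structure theorem \cite[Theorem 1]{L} for lexicographic Gr\"obner bases in two variables, and Dahan \cite[Theorem 1(B)]{D} states the corresponding rule for enlarging a Gr\"obner basis. Schost and St-Pierre \cite{SS} use both Lazard's theorem and that of Conca and Valla in their algorithms. Much earlier, Szekeres \cite{Sz} gave canonical generators, subject to triangular relations of the same form, for the ideals of $A[x]$ with $A$ a principal ideal domain. For $A=k[y]$ this anticipates the description of $V_0(E)$. What we add is the observation that Lazard's step, which has a direct proof of a few lines, matches one column of the matrix and yields all four bijections. No result of the papers cited is used in the proofs.

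Section \ref{monic} establishes the expression $I=(f)+hJ$, and Section \ref{cells} deduces the theorem. Section \ref{syz}, which is not needed for the proof, treats the syzygies of the minors and the inverse of the parametrization.

\section{Ideals containing a monic polynomial}
\label{monic}

We call $f\in R$ \emph{$t$-monic} if $\Lt(f)=x^t$, that is, if $f-x^t$ has $x$-degree $<t$. The zero polynomial has degree $-\infty$. For an ideal $I$, let $I_{<t}$ be the $k[y]$-module of the elements of $I$ of $x$-degree $<t$. If $f\in I$ is $t$-monic, division by $f$ gives
\begin{equation}
\label{division}
I=Rf\oplus I_{<t}.
\end{equation}

Fix $t\geq 1$. A \emph{$t$-triple} $(f,h,J)$ consists of an ideal $J$ that contains a $(t-1)$-monic polynomial, a $t$-monic polynomial $f\in J$, and a monic polynomial $h\in k[y]$. We allow $J=R$ and $h=1$.

\begin{lemma}
\label{unique}
Let $(f,h,J)$ be a $t$-triple. Put $I=(f)+hJ$ and $e=\deg h$.
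\begin{itemize}
\item[(1)] $I_{<t}=hJ_{<t}$, and $J$ is generated by $h^{-1}I_{<t}$.
\item[(2)] $\Lt(I)=(x^t)+y^e\Lt(J)$. Hence $e=\min\{b: x^{t-1}y^b\in\Lt(I)\}$ and $\Lt(J)=\Lt(I):y^e$.
\item[(3)] A $t$-triple $(f^*,h^*,J^*)$ gives the same ideal $I$ if and only if $h^*=h$, $J^*=J$ and $f^*-f\in hJ_{<t}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) From $J=Rf\oplus J_{<t}$ we get $I=Rf+hJ_{<t}$. Non-zero multiples of $f$ have $x$-degree $\geq t$, so $I_{<t}=hJ_{<t}$. Division by a $(t-1)$-monic element of $J$ shows that $J_{<t}$ generates $J$.

(2) Both $\Lt(I)$ and $\Lt(J)$ contain $x^t$, which divides the leading term of every polynomial of $x$-degree $\geq t$. So the first formula follows from (1). It implies the other two because $x^{t-1}\in\Lt(J)$.

(3) The coefficients of $x^{t-1}$ in the elements of $J_{<t}$ fill $k[y]$, so those in the elements of $I_{<t}$ form the ideal $(h)$. Thus $I$ determines $h$, and then $J$ by (1). Two $t$-monic elements of $I$ differ by an element of $I_{<t}=hJ_{<t}$. The converse is clear.
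\end{proof}

\begin{lemma}
\label{exist}
If an ideal $I$ contains a $t$-monic polynomial $f$ and a non-zero $p\in k[y]$, then $I=(f)+hJ$ for some $t$-triple $(f,h,J)$.
\end{lemma}

\begin{proof}
For $g\in I_{<t}$ let $c(g)\in k[y]$ be the coefficient of $x^{t-1}$ in $g$. These coefficients form an ideal of $k[y]$ containing $c(x^{t-1}p)=p$. Let $h=c(g_0)$ be its monic generator. For every $g\in I_{<t}$ we have
$$xg-c(g)f\in I_{<t}\qquad\mbox{and}\qquad xg-c(g)f\equiv xg \pmod h.$$
So the image of $I_{<t}$ in $(k[y]/(h))[x]$ is closed under multiplication by $x$. Its elements have degree $<t$, and therefore it is zero. In other words, $h$ divides every element of $I_{<t}$.

The ideal $J=I:h$ contains $f$ and the $(t-1)$-monic polynomial $g_0/h$, and $I_{<t}\subseteq hJ\subseteq I$. By \eqref{division}, $I=(f)+hJ$.
\end{proof}

\section{Gr\"obner cells in $k[x,y]$}
\label{cells}

For a monomial ideal $E$ of finite colength, the sets to be parametrized are
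\begin{align*}
V_0(E)&=\{I : \Lt(I)=E\},\\
V_1(E)&=\{I\in V_0(E) : y\in\sqrt I\},\\
V_2(E)&=\{I\in V_0(E) : x,y\in\sqrt I\},\\
V_3(E)&=\{I\in V_0(E) : I \mbox{ is homogeneous}\}.
\end{align*}
When $E\neq R$, the condition defining $V_2(E)$ means $\sqrt I=(x,y)$. Theorem \ref{cv} has the following consequence, which is \cite[Corollary 3.1]{CV}. The numbers $t$, $m_t$ and the set $\mathcal S$ are defined right after the statement.

\begin{corollary}
\label{dim}
Let $E\neq R$ have colength $n$. Then $V_0(E)$ is an affine space of dimension $n+m_t$, in which $V_1(E)$, $V_2(E)$ and $V_3(E)$ are coordinate subspaces of dimensions $n$, $n-t$ and $\#\mathcal S$.
\end{corollary}

Let $d=(d_1,\dots,d_t)$ be a sequence of non-negative integers. Put $m_0=0$, $m_i=d_1+\dots+d_i$ and
$$E=(x^t,x^{t-1}y^{m_1},\dots,y^{m_t}).$$
Each proper monomial ideal of finite colength comes from exactly one sequence with $t\geq1$ and $d_1>0$. That is the sequence meant in \cite{CV} and in \ref{dim}. For the sake of the induction we also admit $d_1=0$ and $t=0$.

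Let $M_0(d)$ be the $(t+1)\times t$ matrix whose $j$-th column has $y^{d_j}$ in row $j$, $-x$ in row $j+1$, and zeros elsewhere. Put
$$u_{ij}=m_j-m_{i-1}+i-j,\qquad
\mathcal S=\{(i,j): 1\leq j<i\leq t+1,\ 0\leq u_{ij}<d_j\}.$$

\begin{definition}
\label{matrices}
The set $T_0(d)$ consists of the $(t+1)\times t$ matrices $N=(n_{ij})$ over $k[y]$ with $n_{ij}=0$ for $i<j$ and $\deg n_{ij}<d_j$ for $i\geq j$. Such a matrix belongs to
\begin{itemize}
\item[(1)] $T_1(d)$ if $n_{jj}=0$ for all $j$;
\item[(2)] $T_2(d)$ if it is in $T_1(d)$ and $n_{ij}(0)=0$ whenever $i>j$ and $m_{i-1}=m_j$;
\item[(3)] $T_3(d)$ if $n_{ij}\in ky^{u_{ij}}$ for $(i,j)\in\mathcal S$ and $n_{ij}=0$ for $(i,j)\notin\mathcal S$.
\end{itemize}
\end{definition}

These are the sets of \cite{CV}. There the condition on constant terms is imposed only when $d_j>0$, but the other columns of $N$ are zero anyway. Since $u_{jj}=d_j$, condition (3) says precisely that each non-zero $n_{ij}$ is homogeneous of degree $u_{ij}$.

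\begin{theorem}[Conca-Valla]
\label{cv}
For $N\in T_0(d)$ let $\phi(N)$ be the ideal generated by the $t$-minors of $M_0(d)+N$. Then $\phi$ maps $T_\ell(d)$ bijectively onto $V_\ell(E)$ for $\ell=0,1,2,3$.
\end{theorem}

To obtain \ref{dim} one counts coefficients. There are $m_t$ of them on the diagonal of $N$ and $\sum_j(t+1-j)d_j=\sum_i m_i=n$ below it. If $d_1>0$, then for each $i=2,\dots,t+1$ exactly one $j<i$ satisfies $d_j>0$ and $m_j=m_{i-1}$. So $T_2(d)$ has codimension $t$ in $T_1(d)$. Finally, $T_3(d)$ has one coordinate for each element of $\mathcal S$.

The induction is already visible in a small case.

\begin{example}
\label{small}
For $d=(2,0,1)$ we have $E=(x^3,xy^2,y^3)$ and
$$M_0(d)+N=\begin{pmatrix}
h&0&0\\
-x+n_{21}&1&0\\
n_{31}&-x&y+a\\
n_{41}&0&-x+b
\end{pmatrix},$$
where $h=y^2+n_{11}$, $\deg n_{i1}\leq 1$ and $a,b\in k$. Up to sign, the maximal minors of the lower right $3\times 2$ block are $g_2=x(x-b)$, $g_3=x-b$ and $g_4=y+a$. Those of the whole matrix are
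$$xg_2-n_{21}g_2-n_{31}g_3-n_{41}g_4,\qquad hg_2,\qquad hg_3,\qquad hg_4.$$
\end{example}

In general, given $N\in T_0(d)$, write $M=M_0(d)+N$ and $I=\phi(N)$. For $i=1,\dots,t+1$ let $f_i$ be $(-1)^{t+1-i}$ times the minor of $M$ that omits row $i$. We divide the proof of \ref{cv} into three statements.

\begin{itemize}
\item[(Step 1)] $\Lt(I)=E$. Moreover $\Lt(f_i)=x^{t+1-i}y^{m_{i-1}}$, and $f_1,\dots,f_{t+1}$ is a $k[y]$-basis of $I_{<t+1}$.
\item[(Step 2)] Every ideal in $V_0(E)$ equals $\phi(N)$ for exactly one $N\in T_0(d)$.
\item[(Step 3)] The preimage of $V_\ell(E)$ is $T_\ell(d)$ for $\ell=1,2,3$.
\end{itemize}

We argue by induction on $t$. For $t=0$ the matrix is empty, $f_1=1$ and $I=E=R$, so there is nothing to prove. Let $t\geq 1$, and let $E'$ be the ideal attached to $d'=(d_2,\dots,d_t)$. Then $x^{t-1}\in E'$ and $E=(x^t)+y^{d_1}E'$. Deleting the first row and column of $N$ gives $N'\in T_0(d')$, and
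$$M=\left(\begin{array}{c|c}
h&0\ \cdots\ 0\\ \hline
\begin{matrix}-x+n_{21}\\ n_{31}\\ \vdots\\ n_{t+1,1}\end{matrix}&M_0(d')+N'
\end{array}\right),\qquad h=y^{d_1}+n_{11}.$$
Let $J=\phi(N')$, and let $g_2,\dots,g_{t+1}$ be the signed minors of $M_0(d')+N'$, numbered by the rows of $M$. Expanding $f_1$ along the first column and the other minors along the first row, we find
\begin{equation}
\label{recursion}
f_1=xg_2-\sum_{i=2}^{t+1}n_{i1}g_i,\qquad\qquad f_i=hg_i\quad (i\geq2).
\end{equation}
In particular $I=(f_1)+hJ\subseteq J$.

\begin{proof}[Proof of Step 1]
By induction $\Lt(g_i)=x^{t+1-i}y^{m_{i-1}-m_1}$, so \eqref{recursion} gives the leading terms of the $f_i$. Thus $(f_1,h,J)$ is a $t$-triple. By \ref{unique} and \eqref{division},
$$\Lt(I)=(x^t)+y^{d_1}\Lt(J)\qquad\mbox{and}\qquad I_{<t+1}=k[y]f_1\oplus hJ_{<t}.$$
By induction $\Lt(J)=E'$ and the $g_i$ form a basis of $J_{<t}$. The claims follow.
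\end{proof}

\begin{proof}[Proof of Step 2]
Since $x^t,y^{m_t}\in E$, Lemma \ref{exist} applies to every ideal in $V_0(E)$. Hence, by \ref{unique}(2) and (3), the ideals $(f)+hJ$ run through $V_0(E)$ exactly once as we choose
\begin{itemize}
\item[(a)] a monic $h\in k[y]$ of degree $d_1$,
\item[(b)] an ideal $J\in V_0(E')$,
\item[(c)] a $t$-monic $f\in J$, taken modulo $hJ_{<t}$.
\end{itemize}
Choice (a) is the choice of $n_{11}$. By induction, (b) is the choice of $N'$. The $t$-monic elements of $J$ form the coset $xg_2+J_{<t}$, and $J_{<t}$ has the $k[y]$-basis $g_2,\dots,g_{t+1}$. Dividing coordinates by $h$, we see that each class in (c) has exactly one representative $xg_2-\sum_{i\geq2}n_{i1}g_i$ with $\deg n_{i1}<d_1$. So (c) is the choice of the remaining entries of $N$. By \eqref{recursion}, the ideal obtained from these choices is $\phi(N)$.
\end{proof}

\begin{proof}[Proof of Step 3]
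The basis elements $f_i$ have distinct $x$-degrees, so $I\cap k[y]$ is generated by $f_{t+1}=\prod_j(y^{d_j}+n_{jj})$. This is a power of $y$ if and only if all the $n_{jj}$ vanish, which settles $\ell=1$.

For $\ell=2,3$ we have $T_\ell(d)\subseteq T_1(d)$ and $V_\ell(E)\subseteq V_1(E)$, because a homogeneous ideal containing $f_{t+1}$ contains $y^{m_t}$. So we may assume $N\in T_1(d)$, and then $h=y^{d_1}$. The conditions that $T_\ell(d)$ imposes on the columns $2,\dots,t$ say exactly that $N'\in T_\ell(d')$.

\smallskip
\emph{The case $\ell=2$.} We show by induction that $x\in\sqrt I$ if and only if $N\in T_2(d)$, and that in this case $f_i\equiv\Lt(f_i)\pmod y$ for all $i$. As $I\subseteq J$, either condition implies $N'\in T_2(d')$, so we assume this. Then $g_i(x,0)$ equals $x^{t+1-i}$ if $m_{i-1}=m_1$ and vanishes otherwise. Hence
$$f_1(x,0)=x^t-\sum_{i\geq2,\ m_{i-1}=m_1}n_{i1}(0)\,x^{t+1-i},$$
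and $N\in T_2(d)$ if and only if $f_1(x,0)=x^t$. If this equality holds, then $x\in\sqrt I$, and the congruences follow from \eqref{recursion}. If it fails, the first column of $N$ is non-zero, so $d_1>0$ and $I\subseteq(f_1,y)$. Since $f_1(x,0)$ then divides no power of $x$, we get $x\notin\sqrt I$.

\smallskip
\emph{The case $\ell=3$.} We show by induction that $I$ is homogeneous if and only if $N\in T_3(d)$, and that in this case all the $f_i$ are homogeneous. If $I$ is homogeneous, so is $J$, being generated by $y^{-d_1}I_{<t}$. Thus either condition implies $N'\in T_3(d')$, and we assume this. Then $g_i$ is homogeneous of degree $\deg\Lt(g_i)=t-u_{i1}$. The component of degree $t$ of $f_1$ is therefore
$$f^*=xg_2-\sum_{i\geq2}n_{i1}^*g_i,$$
where $n_{i1}^*$ is the component of degree $u_{i1}$ of $n_{i1}$. If $N\in T_3(d)$, then $f_1=f^*$, so the $f_i$ and $I$ are homogeneous. Conversely, if $I$ is homogeneous, then
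$$\sum_{i\geq2}(n_{i1}-n_{i1}^*)g_i=f^*-f_1\in I_{<t}=y^{d_1}J_{<t}.$$
The coordinates $n_{i1}-n_{i1}^*$ are thus divisible by $y^{d_1}$ and of degree $<d_1$. They vanish, and $N\in T_3(d)$.
\end{proof}

This completes the proof of Theorem \ref{cv}.

\section{Syzygies and the inverse of $\phi$}
\label{syz}

We keep the notation of Section \ref{cells}. The proof never used that $M$ is a Hilbert-Burch matrix of $I$. This fact follows from Step 1.

\begin{corollary}
The columns of $M$ are a basis of the module of syzygies of $f_1,\dots,f_{t+1}$.
\end{corollary}

\begin{proof}
The columns are syzygies by the Laplace expansion, and they are independent because $f_1\neq0$. The variable $x$ occurs in column $j$ only through the term $-x$ in row $j+1$. So, adding multiples of the columns to a syzygy $(a_1,\dots,a_{t+1})$, we can lower the largest $x$-degree of $a_2,\dots,a_{t+1}$ until all of them lie in $k[y]$. Then $a_1f_1$ has $x$-degree $<t$, whence $a_1=0$. The other $a_i$ vanish since the $f_i$ are independent over $k[y]$.
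\end{proof}

In \cite{CV} the set $V_0(E)$ is regarded as an affine variety whose coordinates are the coefficients of the reduced Gr\"obner basis. The bijection $\phi$ respects this structure.

\begin{corollary}
\label{inverse}
In these coordinates, both $\phi$ and $\phi^{-1}$ are polynomial maps.
\end{corollary}

\begin{proof}
In a division by polynomials with fixed leading monomials and leading coefficients $1$, the quotients and the remainder depend polynomially on the coefficients of the data. By Step 1, the reduced Gr\"obner basis of $I$ is obtained from the $f_i$ by such divisions.

Conversely, monomial multiples of the elements of that basis provide $F_i\in I$ with $\Lt(F_i)=x^{t+1-i}y^{m_{i-1}}$. From any such $F_1,\dots,F_{t+1}$ we recover $N$ by divisions of the same kind. Since $I_{<t}=hJ_{<t}$, the coefficient of $x^{t-1}$ in $F_2$ is $h$, and $F_2/h,\dots,F_{t+1}/h$ lie in $J$. By induction they give $N'$, and hence the $g_i$. Now write $xg_2-F_1=\sum_{i\geq2}a_ig_i$ with $a_i\in k[y]$. As $F_1-f_1\in hJ_{<t}$, the entry $n_{i1}$ is the remainder of $a_i$ on division by $h$.
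\end{proof}

Here is the procedure at work in the cell of Example \ref{small}.

\begin{example}
Let $I=(x^3+xy-1,\ (y^2+1)(x-1),\ y^3+y)$. Then $h=y^2+1$ and $J=(x-1,y)$, so that $g_2=x(x-1)$, $g_3=x-1$ and $g_4=y$. From
$$xg_2-(x^3+xy-1)=-g_2-(y+1)g_3-g_4$$
we read off the first column, and the canonical matrix of $I$ is
$$\begin{pmatrix}
y^2+1&0&0\\
-x-1&1&0\\
-y-1&-x&y\\
-1&0&-x+1
\end{pmatrix}.$$
\end{example}

\end{document}
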